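\documentclass[preprint,amsmath,amssymb]{revtex4}

\usepackage{bm}
\usepackage{slashed}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mr}{\mathrm}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kt}{\bm{k}}
\newcommand{\pt}{\bm{p}}
\newcommand{\lt}{\bm{\ell}}
\newcommand{\kap}{\bm{\kappa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\et}{\bm{\varepsilon}}

\def\llnnp{e^+\nu_e\mu^+\nu_\mu}
\def\llnnm{e^-\bar{\nu}_e\mu^-\bar{\nu}_\mu}
\def\wpp{W^+W^+}
\def\wmm{W^-W^-}

\begin{document}

\title{Non-factorizable next-to-next-to-leading order QCD corrections to
$\boldsymbol{W^+W^+jj}$ and $\boldsymbol{W^-W^-jj}$ production via
weak-boson fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate analytically the $\mathcal{O}(\alpha_s^2)$ corrections to
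$\llnnp jj$ and $\llnnm jj$ production in weak-boson fusion that are due to
color exchange between the two quark lines. All resonant and non-resonant
graphs are kept, and the neglected terms are suppressed by the square of the
partonic energy. The result consists of finite two-dimensional integrals over
on-shell tree amplitudes. It holds for central as well as forward leptons and
contains a term from gluon-induced $W$ emission that is absent in Higgs
production. For central leptons the correction cancels at eikonal and
next-to-eikonal order once the jet transverse momenta are integrated out. At
the $WW$ threshold we obtain closed expressions, which can differ in sign from
the known correction to Higgs production.
\end{abstract}

\maketitle


\section{\label{sec:intro} Introduction}

Like-sign $W$ pairs produced by weak-boson fusion (WBF) offer the cleanest
access to weak-boson scattering at the CERN Large Hadron Collider (LHC).
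Future measurements are expected to reach an accuracy of a few percent and to
isolate the longitudinal polarization states~\cite{Dittmaier26}. Perturbative
effects of about one percent thus become relevant.

The next-to-leading order (NLO) QCD corrections to $\llnnp jj$ production via
WBF were first computed by J\"ager, Oleari and Zeppenfeld~\cite{JOZ}, who found
a residual scale uncertainty of about 2.5\%. An independent
calculation~\cite{DHK} and the matching to parton showers~\cite{JZ} followed.
By now the complete NLO QCD and electroweak corrections are
known~\cite{BDP,DMSW}, and NLO results exist for polarized bosons~\cite{DHP}
and for a third jet~\cite{JL}. To our knowledge, no next-to-next-to-leading
order (NNLO) QCD correction has been published for this process.

At NNLO a new effect sets in, as the two quark lines can exchange a pair of
gluons in a color-singlet state. For Higgs production, Liu, Melnikov and
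Penin~\cite{LMP} evaluated this ``non-factorizable'' correction in the eikonal
approximation and showed that a Glauber phase partly offsets its color
suppression. Their work has been extended to Higgs pairs~\cite{DKT}, to real
emission~\cite{ABM} and to the running of the coupling~\cite{BLM}. Long,
Melnikov and Quarroz~\cite{LMQ} found that the first correction to the eikonal
limit is sizable, since it falls only with the first power of the partonic
energy. The exact two-loop amplitude is not yet available even for a single
Higgs boson~\cite{GM}.

In all these calculations each quark line carries a single electroweak vertex.
In $\wpp jj$ production it carries up to three, because gauge invariance
requires graphs with $W$ emission off the quarks. In this work, we derive the
non-factorizable NNLO correction for the full set of graphs. The result,
Eqs.~(\ref{eq:master})--(\ref{eq:sigma}), is fully differential. It has
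next-to-eikonal accuracy for central leptons and remains valid when the leptons
take a large fraction of the momentum of either quark. As in Ref.~\cite{JOZ},
the $\llnnm jj$ channel follows from a CP transformation and needs no separate
treatment.

The derivation is given in Sec.~\ref{sec:tech}. In Sec.~\ref{sec:res} we obtain
a sum rule and explicit results at the $WW$ threshold. Section~\ref{sec:conc}
summarizes our findings.


\section{\label{sec:tech} Technical Pre-requisites}

We consider the representative sub-process
\be
u(p_1)\,c(p_2)\to d(p_3)\,s(p_4)\,\llnnp
\ee
with massless fermions and a unit CKM matrix. We call $u\to d$ line~1 and
$c\to s$ line~2. The lepton pairs $a=e,\mu$ have momenta $\ell_a$, and
$K=\ell_e+\ell_\mu$. We write $v^\pm=v^0\pm v^3$, use boldface for transverse
vectors, and define $n_1\parallel p_1$ and $n_2\parallel p_2$ by
$n_1\cdot v=v^-$ and $n_2\cdot v=v^+$. The partonic energy squared is
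$\hat s=p_1^+p_2^-$, and the leptons carry the momentum fractions
\be
\zeta_1=\frac{K^+}{p_1^+}\,,\qquad \zeta_2=\frac{K^-}{p_2^-}\,,\qquad
\zeta_1\zeta_2=\frac{K^2+\bm K^2}{\hat s}\,.
\ee
Boson masses, transverse momenta and $\sqrt{K^2}$ are counted as of order $m$,
with $m^2\ll\hat s$. The eikonal approximation sets $\zeta_1=\zeta_2=0$. We keep
all powers of $\zeta_1$ and of $\zeta_2$ and neglect only terms containing the
product $\zeta_1\zeta_2\sim m^2/\hat s$. As in Ref.~\cite{LMQ}, the power
counting is that of the expansion by regions~\cite{BS}, and error estimates are
understood up to logarithms. Annihilation graphs and the interference of $t$-
and $u$-channel graphs are beyond this accuracy.

Two properties of the Born graphs will be needed. First, in each graph the two
quark lines are joined by a unique path of boson and lepton propagators, which
we call the chain. Every other vertex on a quark line emits one lepton pair and
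has the form $i\slashed J_aP_L$, with
\be
J_a^\mu=\frac{g^2}{2}\,
\frac{\bar u_\nu\gamma^\mu P_L\,v_\ell}{\ell_a^2-m_W^2+im_W\Gamma_W}\,,
\qquad \ell_a\cdot J_a=0\,.
\ee
Second, a quark cannot emit two $W^+$ bosons in a row. Hence at most one
emission lies between the chain vertex and the outgoing quark.

In the squared amplitude each line forms a color trace, so that it must carry
either no gluon vertex or at least two. The non-factorizable terms of order
$\alpha_s^2$ therefore contain exactly two gluons, each linking line~1 to
line~2. Since $\mr{Tr}\,T^AT^B$ is symmetric, these gluons can be treated as
abelian~\cite{LMP}. Each exchange comes with the matrix
$\theta=\alpha_s\,T^A\otimes T^A$, whose color averages are
\be
\label{eq:color}
\langle\theta\rangle=0\,,\qquad
\langle\theta^2\rangle=\frac{N_c^2-1}{4N_c^2}\,\alpha_s^2=\frac29\,\alpha_s^2\,.
\ee

We first take $p_2^-\to\infty$ with $p_1$, the lepton momenta and all
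transverse momenta fixed. This is the limit $\zeta_2\to0$ at arbitrary
$\zeta_1$. A gluon momentum $k$ can then lie in one of three regions.

If $k$ is hard, the $t$-channel enhancement of the Born graphs is lost, which
costs a factor $m^2/\hat s$. If $k$ is collinear to $p_2$, the gluon meets
line~1 inside a hard subgraph and is longitudinally polarized at leading power.
Its attachments to line~1 then cancel by the Ward identity, since all other
vertices on the line are color neutral. Corrections to this cancellation
involve transverse vectors, which cost $m/\sqrt{\hat s}$ each and occur in
pairs.

In the remaining region, $k^-\ll p_2^-$, line~2 is a straight Wilson line along
which each gluon vertex is integrated freely~\cite{CW}. Whatever electroweak
vertices the line carries, the sum over attachments gives a factor
$ig_s\,n_2^\mu\,2\pi\delta(k^+)$ per gluon. This leaves no phase space for real
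gluons. Real emission is thus power suppressed, as was found for Higgs
production in Ref.~\cite{ABM}.

No approximation is made on line~1 or in the chain. With a gluon mass $\lambda$
as infrared regulator, the amplitudes with $n=1,2$ exchanged gluons are
\be
\label{eq:loops}
\cM^{(n)}=\frac{(-i\theta)^n}{n!}\int\prod_{i=1}^n
\frac{d^2\kt_i}{\pi(\kt_i^2+\lambda^2)}\;H\Big(\sum_i\kt_i\Big)\,,
\qquad
iH(\kt)=\int\frac{dk^-}{4\pi}\,G(k)\,.
\ee
Here $G(k)$ is the sum of all Born graphs with one extra vertex $\gamma^+$
inserted on line~1 in all possible ways. The momentum $k$, with $k^+=0$, enters
at this vertex and returns to line~2 through the chain.

For $n=1$, Eq.~(\ref{eq:loops}) restates the Feynman rules. For $n=2$ we
integrate over $k_1^-$ at fixed $k=k_1+k_2$, which affects only the quark
propagators between the two gluon vertices. If an electroweak vertex lies
between them, there are at least two such propagators. All have positive plus
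momentum, so their poles lie on the same side of the real axis. Because
$(\gamma^+)^2=0$, the first and the last fall like $1/k_1^-$, while the others
are bounded. The integral therefore vanishes. If the gluon vertices are
adjacent, their two orderings add up to
\be
2\gamma^+\int\frac{dk_1^-}{4\pi}
\left[\frac{i}{k_1^--c_1+i0}+\frac{i}{k^--k_1^--c_2+i0}\right]=\gamma^+\,,
\ee
with real $c_{1,2}$. This is a single insertion, as claimed. The same mechanism
underlies the propagation of fermions through a shock
wave~\cite{BKS,Balitsky}.

We evaluate $H$ by residues, for which we need the behavior of $G$ at large
$k^-$. In 't~Hooft--Feynman gauge, let $C^\mu$ denote the chain together with
line~2, so that the chain vertex on line~1 is $\slashed C$. A chain propagator
carries momentum $Q+k$ towards line~2, where $Q^+\ge0$ is the plus momentum of
the leptons emitted further on. Each vertex inside the chain is thus preceded
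by a propagator with $Q^+>0$. This propagator falls like $1/k^-$ for a boson
and is bounded for a lepton. Bosonic vertices grow at most linearly and
leptonic ones are constant, so $C^\mu$ is bounded. A non-zero limit requires
all vertices inside the chain to be triple gauge vertices, and the
$\mathcal{O}(k^-)$ part of such a vertex maps $n_2$ onto a multiple of $n_2$.
Hence $\slashed C=c\,\gamma^++\mathcal{O}(1/k^-)$ with a constant $c$.

On line~1, only the propagators between the gluon vertex and the chain vertex
depend on $k$. They are bounded, and each one next to a $\gamma^+$ falls like
$1/k^-$. Terms of order $1/k^-$ in $G$ can therefore arise only when
$c\,\gamma^+$ is adjacent to the gluon vertex. These cancel between the two
orderings. It follows that $G=\mathcal{O}(1/(k^-)^2)$, and the contour can be
closed.

The poles of the chain, and those of the quark propagators before the chain
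vertex, lie in the lower half plane. We close the contour in the upper half
plane, where only the quark propagators after the chain vertex contribute. By
the second property above, each graph has at most two of them. We use the
light-cone spinors of Ref.~\cite{LB}, for which left-handed quarks obey
\be
\label{eq:spinors}
\frac{\bar u(p')\gamma^+u(p)}{\sqrt{p^+p'^+}}=2\,,\qquad
\frac{\bar u(p')\gamma^iu(p)}{\sqrt{p^+p'^+}}=
\frac{p'^i+i\epsilon^{ij}p'^j}{p'^+}+\frac{p^i-i\epsilon^{ij}p^j}{p^+}\,,
\ee
with $\epsilon^{12}=1$, and their counterparts along $p_2$ for line~2.

The first pole is at $(p_3-k)^2=0$. It replaces $\bar u(p_3)$ by
$\bar u(p_3)\gamma^+(\slashed p_3-\slashed k)/(2p_3^+)=\bar u(p_3-k)$. Summed
over all graphs, its contribution is the on-shell Born amplitude $\cM$ for quark
transverse momenta $\pt_3-\kt$ and $\pt_4+\kt$.

The second pole occurs if the last electroweak vertex on line~1 emits the pair
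$a$. It lies at $\hat P^2=0$, where $\hat P=P-k$ and $P=p_3+\ell_a$. Removing
that vertex maps these graphs one-to-one onto the electroweak Born graphs for
$uc\to us$ plus the other lepton pair, whose sum we call $\cN_3^a$. The
contribution to $H$ is $I_3^a\,\cN_3^a$. Omitting the index $a$, we have
\be
\label{eq:Idef}
I_3=-\frac1{2P^+}\,\bar u(p_3)\left[
\frac{\gamma^+(\slashed{\hat P}-\slashed\ell)\slashed J}{(\hat P-\ell)^2}
+\frac{\slashed J\slashed P\gamma^+}{P^2}\right]u(\hat P)\,.
\ee
In terms of $z=\ell^+/P^+$ and $\kap=(1-z)\lt-z\pt_3$ the denominators are
\be
P^2=\frac{\kap^2+(1-z)\ell^2}{z(1-z)}\,,\qquad
(\hat P-\ell)^2=-\frac{(\kap+z\kt)^2+(1-z)\ell^2}{z}\,,
\ee
where $\ell^2$ is the invariant mass squared of the pair.

Next to $\gamma^+$, the numerators in Eq.~(\ref{eq:Idef}) can be replaced by
on-shell spinor sums. The two terms then become
$\pm z(1-z)\,\bar u\slashed Ju/[\kap^2+(1-z)\ell^2]$, taken at $\kap+z\kt$ and at
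$\kap$, respectively. We write $J=\tilde J+e_L\ell$ with $e_L=J^+/\ell^+$. The
part along $\ell$ is independent of $\kap$ and drops out of the difference. The
remainder has $\tilde J^+=0$, transverse part $\bm e=\bm J-e_L\lt$, and
$\tilde J^-=2(\bm e\cdot\lt-e_L\ell^2)/\ell^+$. Equation~(\ref{eq:spinors}) now
gives
\begin{align}
\label{eq:I}
I_3&=\psi(\kap+z\kt)-\psi(\kap)\,,\\
\label{eq:psi}
\psi(\kap)&=\sqrt{1-z}\;
\frac{(2-z)\,\bm e\cdot\kap+iz\,\epsilon^{ij}e^i\kappa^j-2(1-z)\ell^2e_L}
{\kap^2+(1-z)\ell^2}\,.
\end{align}
This is the amplitude for gluon-induced boson emission known from the
color-dipole approach~\cite{Kop,BHQ,PKP,BGS}. For an antiquark line, both
$\psi$ and $\epsilon^{ij}$ change sign.

The opposite limit, $\zeta_1\to0$ at arbitrary $\zeta_2$, is treated in the same
way. It involves the amplitude $\cN_4^a$ for $uc\to dc$ plus the other lepton
pair. The factor $I_4^a$ follows from $I_3^a$ by $+\leftrightarrow-$,
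$p_3\to p_4$, $\kt\to-\kt$ and $\epsilon^{ij}\to-\epsilon^{ij}$. Since
$I_3^a=\mathcal{O}(\zeta_1)$ and $I_4^a=\mathcal{O}(\zeta_2)$, both limits are
reproduced by
\be
\label{eq:master}
\begin{split}
H(\kt)=\cM(\pt_3-\kt,\pt_4+\kt)
+\sum_{a=e,\mu}\Big[&I_3^a\,\cN_3^a(\pt_3+\lt_a-\kt,\;\pt_4+\kt)\\
&+I_4^a\,\cN_4^a(\pt_3-\kt,\;\pt_4+\lt_a+\kt)\Big]\,.
\end{split}
\ee
The arguments are the transverse momenta of the outgoing quarks. Their
longitudinal momenta are fixed by the mass-shell conditions and by momentum
conservation in each tree amplitude, with the quark of line~1 the more forward
one. A term is set to zero where no solution exists, which requires
$\kt^2\sim\hat s$.

The error of Eq.~(\ref{eq:master}) is $\mathcal{O}(\zeta_2)$ at fixed $\zeta_1$
and $\mathcal{O}(\zeta_1)$ at fixed $\zeta_2$. In the expansion in both
variables it therefore starts at order $\zeta_1\zeta_2$. In particular, all
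terms of order $m/\sqrt{\hat s}$ are included for central leptons. The
QCD-induced $\wpp jj$ amplitude requires gluon-induced emission on both lines.
It is thus of relative order $\zeta_1\zeta_2$ and does not mix with our
correction.

It remains to extract the finite part of Eq.~(\ref{eq:loops}). At large
$\kt\sim t$ the poles lie at $k^-\sim t^2$. Repeating the above counting with
this scaling gives $(C^-,\bm C,C^+)=\mathcal{O}(t^{-2},t^{-3},t^{-4})$. Line~1
is $\mathcal{O}(1)$ for a chain vertex $\gamma^+$ and at most $\mathcal{O}(t)$
otherwise. Thus $H=\mathcal{O}(1/\kt^2)$. All chain momenta in
Eq.~(\ref{eq:master}) are spacelike, and the only real singularities are the
photon poles of $\cN_{3,4}^a$. The one in $\cN_3^a$ occurs where the outgoing
$u$ quark is parallel to $p_1$. There the quark current is proportional to the
photon momentum, and gauge invariance softens the pole to the integrable form
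$1/|\kt-\pt_3-\lt_a|$. The same holds for $\cN_4^a$.

In impact-parameter space, the gluon propagators in Eq.~(\ref{eq:loops}) form
the first terms of
\be
\label{eq:U}
U(\bm b)=e^{-2i\theta K_0(\lambda b)}\;\xrightarrow{\;\lambda\to0\;}\;
\big(\lambda^2b^2e^{2\gamma_E}/4\big)^{i\theta}\,.
\ee
The Fourier transform of $(b^2/4)^{i\theta}$ is
$4\pi(\kt^2)^{-1-i\theta}\,\Gamma(1+i\theta)/\Gamma(-i\theta)$, and
$e^{2i\theta\gamma_E}\Gamma(1+i\theta)/\Gamma(1-i\theta)=1+\mathcal{O}(\theta^3)$.
We add and subtract $H(0)$ for $\kt^2<\mu^2$, with $\mu$ arbitrary. Through two
loops the amplitude becomes
$(\lambda^2/\mu^2)^{i\theta}\,[A_0-i\theta A_1-\theta^2A_2/2]$, where
$A_0=H(0)=\cM$ is the Born amplitude and
\be
\label{eq:An}
A_n=n\int\frac{d^2\kt}{\pi\kt^2}\,\ln^{n-1}\!\frac{\kt^2}{\mu^2}\;
\Big[H(\kt)-\Theta(\mu^2-\kt^2)\,H(0)\Big]\,,\qquad n=1,2\,.
\ee
The divergent phase cancels in the square. With Eq.~(\ref{eq:color}), the
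non-factorizable NNLO correction is
\be
\label{eq:sigma}
d\hat\sigma_\mr{nf}=\frac29\,\alpha_s^2\,
\big[\chi+\mathcal{O}(m^2/\hat s)\big]\,d\hat\sigma_\mr{LO}\,,\qquad
\chi=\frac{\sum\big(|A_1|^2-\mr{Re}\,A_0^*A_2\big)}{\sum|A_0|^2}\,,
\ee
where the sums run over helicities. The function $\chi$ does not depend on
$\mu$.

We have subjected these expressions to the following analytic checks:
\begin{itemize}
\item
For Higgs production only the first term of Eq.~(\ref{eq:master}) is present,
and
\be
\frac{H(\kt)}{H(0)}=
\frac{\pt_3^2+(1-\zeta_1)m_V^2}{(\pt_3-\kt)^2+(1-\zeta_1)m_V^2}\;
\frac{\pt_4^2+(1-\zeta_2)m_V^2}{(\pt_4+\kt)^2+(1-\zeta_2)m_V^2}\,,
\ee
where $m_V$ is the mass of the fusing bosons. At $\zeta_i=0$ this gives the one-
and two-loop integrals of Ref.~\cite{LMP}. The terms linear in $\zeta_i$
reproduce the next-to-eikonal amplitude in Eq.~(3.38) of Ref.~\cite{LMQ}.
\item
At the complex values of $\kt$ where $(\kap+z\kt)^2+(1-z)\ell^2=0$, the two
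quark poles merge without pinching the contour, so $H$ must be regular. Indeed,
the singular part of $\cM$ is $-\psi(\kap+z\kt)\,\cN_3^a$, which cancels
against $I_3^a\cN_3^a$. This is seen explicitly in
Eqs.~(\ref{eq:pieces}) and~(\ref{eq:hzeta}) below.
\item
For an on-shell boson with polarization vector $\eps$ one has
$J=g\eps/\sqrt2$. Then $|\psi|^2\,dz\,d^2\kap/[16\pi^3z(1-z)]$ reproduces the
transverse and longitudinal effective-$W$ distributions~\cite{Dawson}.
\end{itemize}


\section{\label{sec:res} Analytical Results}

We first show that the correction largely cancels in observables that are
inclusive in the jets. We take $\zeta_2\to0$ and fix the incoming and the
lepton momenta. The two-jet phase space is then a constant times $d^2\pt$, with
$\pt=\pt_3$. Writing $\phi_a(\pt)=\psi\big((1-z)\lt_a-z\pt\big)$ and
$\cN^a=\cN_3^a$, Eq.~(\ref{eq:master}) reads
\be
H(\kt)=\cM(\pt-\kt)+\sum_a\big[\phi_a(\pt-\kt)-\phi_a(\pt)\big]\,\cN^a(\pt-\kt)\,.
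\ee
Through two loops the amplitude is therefore $U\cM+\sum_a[U,\phi_a]\,\cN^a$. Up
to a constant phase, $U=e^{i\theta\cL}$, where $\cL$ is multiplication by
$\ln b^2$ in the space conjugate to $\pt$. Since $U$ is unitary, we may apply
$U^\dagger$ without changing the norm $\|f\|^2=\int d^2\pt\,|f|^2$. Using
$\phi-U^\dagger\phi U=i\theta[\cL,\phi]+\theta^2[\cL,[\cL,\phi]]/2+\dots$, we
find
\be
\label{eq:sumrule}
\int d^2\pt\,\big(|A_1|^2-\mr{Re}\,A_0^*A_2\big)=
\Big\|\sum_a[\cL,\phi_a]\,\cN^a\Big\|^2
+\mr{Re}\int d^2\pt\;\cM^*\sum_a[\cL,[\cL,\phi_a]]\,\cN^a\,.
\ee
The integrated correction is thus due entirely to gluon-induced $W$ emission.

In impact-parameter space, $\phi_a$ is a superposition of translations by
$z\bm r$. The weight consists of the Bessel functions $K_{0,1}$ of argument
$r\sqrt{(1-z)\ell_a^2}$, so it is integrable and falls exponentially. Each
commutator with $\cL$ inserts a factor $\ln[\bm b^2/(\bm b-z\bm r)^2]$. This
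factor is $\mathcal{O}(zr/b)$ for $b\gg zr$, and it has only logarithmic
singularities in the disk $b\lesssim zr$. The transforms of $\cM$ and $\cN^a$
grow at most logarithmically at small $b$ and fall at least like $1/b$ at large
$b$. Both terms in Eq.~(\ref{eq:sumrule}) are therefore $\mathcal{O}(z^2)$.
Together with the opposite limit, this gives
\be
\label{eq:vanish}
\frac{\int d^2\pt_3\;d\hat\sigma_\mr{nf}/d^2\pt_3}
     {\int d^2\pt_3\;d\hat\sigma_\mr{LO}/d^2\pt_3}
=\alpha_s^2\;\mathcal{O}\big(\zeta_1^2,\,\zeta_1\zeta_2,\,\zeta_2^2\big)\,,
\ee
provided that the scale of $\alpha_s$ does not depend on $\pt_3$.

The cancellation of Glauber exchange by unitarity is well
known~\cite{CSS,SYZ}, and a cancellation in jet-inclusive observables was
anticipated for Higgs production in Ref.~\cite{LMP}.
Equation~(\ref{eq:vanish}) shows that, for every lepton configuration, it
survives $W$ emission off the quarks at next-to-eikonal order. A cut on
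$M_{jj}^2=(p_1+p_2-K)^2$ leaves it intact. At this order, lepton distributions
are corrected only through cuts that depend on $\pt_3$, such as those on the
jet transverse momenta and rapidities.

To assess the size of the unintegrated correction, we turn to on-shell $W$
bosons with polarization vectors $\eps_a$, starting with $\zeta_1=\zeta_2=0$.
Let $q_1=p_1-p_3$, $q_2=p_2-p_4$, $D_i=q_i^2-m_W^2$ and
$\beta_i^a=n_i\cdot\eps_a/n_i\cdot\ell_a$. Line~$i$ can produce the boson $a$
and absorb a photon or $Z$ boson through one triple-gauge graph and two
bremsstrahlung graphs. Up to couplings, they add up to a vertex of Lipatov's
type~\cite{Lipatov},
\be
j_i^a=\frac{(n_i\cdot\eps_a)(\ell_a+q_i)-2(n_i\cdot\ell_a)\,\eps_a
-2(q_i\cdot\eps_a)\,n_i}{D_i}+\beta_i^a\,n_i\,,
\ee
which obeys $(q_i-\ell_a)\cdot j_i^a=0$. In unitary gauge the Born amplitude is
$\cM=g^4\hat s\,\cB/2$, with
\be
\label{eq:born}
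\begin{split}
\cB=\sum_{a\ne b}\bigg[
&\Big(\frac{s_W^2}{t_a}+\frac{c_W^2}{t_a-m_Z^2}\Big)\,j_1^a\cdot j_2^b
-\frac{m_W^2\,(n_1\cdot\eps_a)(n_2\cdot\eps_b)}{D_1D_2\,(t_a-m_H^2)}\\
&+\frac{2\,\eps_a\cdot\eps_b-(n_1\cdot\eps_a)(n_2\cdot\eps_b)}{D_1D_2}
-\frac{\beta_1^a\beta_1^b}{D_2}-\frac{\beta_2^a\beta_2^b}{D_1}\bigg]\,.
\end{split}
\ee
Here $t_a=(q_1-\ell_a)^2$ and $c_W^2=1-s_W^2=m_W^2/m_Z^2$, and the sum runs over
both orderings of the two bosons. The terms represent $\gamma/Z$ exchange,
Higgs exchange, the quartic vertex, and the emission of both bosons from one
line. For vanishing masses, $\cB$ is zero under $\eps_a\to\ell_a$, as it must
be.

We now set $m_W=1$ and put both bosons at rest, $\ell_a^\pm=1$ and $\lt_a=0$, so
that $\pt_3=-\pt_4=\pt$. We call the polarization along the beam,
$\eps=(n_1-n_2)/2$, longitudinal ($L$) and the other two transverse ($T$). With
$w=1+\pt^2$ we have $D_i=t_a=-w$. Defining $d(w)=1-1/(w+m_Z^2)$, we obtain
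\be
\label{eq:threshold}
\begin{split}
\cB_{LL}&=\frac8w-\frac4{w^2}
-\frac2{w^2}\Big[\frac{2w-1}{w+m_Z^2}+\frac1{w+m_H^2}\Big]\,,\qquad
\cB_{LT}=-\frac{8\,d(w)}{w^2}\,\pt\cdot\et\,,\\
\cB_{TT}&=\frac{8\,d(w)}{w^3}
\big[\et_e\cdot\et_\mu+2(\pt\cdot\et_e)(\pt\cdot\et_\mu)\big]
-\frac4{w^2}\,\et_e\cdot\et_\mu\,.
\end{split}
\ee
Partial fractions reduce these amplitudes to terms $Y_l(\pt)/(\pt^2+M^2)^n$,
where $Y_l$ is a homogeneous harmonic polynomial of degree $l\le2$. The Fourier
transform of such a term is proportional to
$Y_l(\bm b)\,b^{n-1-l}K_{n-1-l}(Mb)$. We multiply it by Eq.~(\ref{eq:U}) and
transform back with the standard integral 6.576.3 of Ref.~\cite{GR}. Through
second order in $\nu=i\theta$, this gives
\be
\label{eq:hyp}
\begin{split}
A_0-\nu A_1+\frac{\nu^2}2A_2={}&\frac{Y_l(\pt)}{(\pt^2+M^2)^n}
\Big(\frac{\mu^2e^{2\gamma_E}}{\pt^2+M^2}\Big)^{\nu}\,
\frac{\Gamma(n+\nu)\,\Gamma(1+l+\nu)}{\Gamma(n)\;l!}\\
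&\times{}_2F_1\Big(n+\nu,-\nu;1+l;\frac{\pt^2}{\pt^2+M^2}\Big)\,.
\end{split}
\ee
The case $l=0$, $n=2$ appears in Ref.~\cite{BLM}. Equations~(\ref{eq:threshold})
and~(\ref{eq:hyp}) determine $\chi$ for any jet transverse momentum in terms of
logarithms and dilogarithms.

In Tab.~\ref{tab:chi}
%
\begin{table}[!ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$p_{Tj}/m_W$ & $\wpp$, unpolarized & $W_L^+W_L^+$ & Higgs boson~\cite{LMP}\\
\hline
$0$ & $-0.24$ & $-0.30$ & $-2.29$\\
\hline
$1$ & $-1.89$ & $-3.01$ & $+1.13$\\
\hline
$2$ & $-0.44$ & $-1.01$ & $+26.5$\\
\hline
\end{tabular}
\caption{\label{tab:chi}
The function $\chi$ of Eq.~(\ref{eq:sigma}) for two $W$ bosons at rest and
$\zeta_1=\zeta_2=0$. The last column refers to a Higgs boson produced by $W$
fusion with zero transverse momentum.}
\end{center}
\end{table}
%
we list values of these closed expressions for $m_W=80.423$~GeV,
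$m_Z=91.188$~GeV and $m_H=125$~GeV. For $\alpha_s=0.118$, one unit of $\chi$
corresponds to a correction of 0.31\%. At $p_{Tj}=m_W$ the correction is
$-0.6\%$ for unpolarized and $-0.9\%$ for longitudinal bosons, whereas it is
positive for Higgs production. The Higgs result is therefore no guide to the
correction for $\wpp jj$.

Finally, we illustrate the effect of a finite momentum fraction
$\zeta_1=\zeta$ at $\zeta_2=0$. We take two longitudinal bosons at rest and
$\pt_3=\pt_4=0$, so that $p_1^+=2/\zeta$ and $H$ depends only on $x=\kt^2$. We
define
\be
w=1+x\,,\qquad w_1=1+\frac{x}{1-\zeta}\,,\qquad \bar w=\frac{w+w_1}2\,,\qquad
\tau=\frac{2x}{2-\zeta}\,,\qquad \rho=\frac{2x}{x+x_0}\,,
\ee
with $x_0=2(1-\zeta)(2-\zeta)/\zeta^2$. In $\cM$ we then have $D_1=-w_1$,
$D_2=-w$ and $t_a=-\bar w$. Up to a term along the exchanged momentum, which
decouples, $j_2=(\bar w/w)\,n_2$. Emission from line~1 before or after a vertex
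$\gamma^+$ gives a factor $-g/\sqrt2$ or $(1-\rho)g/\sqrt2$, respectively. In
$\cN_3^a$ the neutral boson has virtuality $-\tau$, and $j_2=(\tau/w)\,n_2$.
Equation~(\ref{eq:I}) gives $I_3^a=g\rho\sqrt{(1-z)/2}$.

The neutral-current couplings of the $u$ quark enter through
$f(y)=1-c_u/(y+m_Z^2)$, where $c_u=(1-4s_W^2/3)/c_W^2$. In units of
$g^4\hat s\sqrt{1-\zeta}/2$, the contributions to $H$ are
\be
\label{eq:pieces}
\begin{aligned}
&\gamma/Z\text{ exchange:}&&
2\,d(\bar w)\,(3w_1-w-1)/(ww_1)-2\rho f(\bar w)/w\,,\\
&\text{Higgs exchange and quartic vertex:}&&
-2\big[1+1/(\bar w+m_H^2)\big]/(ww_1)\,,\\
&\text{both bosons from one line:}&&
2(1-\rho)/w+2/w_1\,,\\
&\text{gluon-induced emission:}&&
2\rho\,\big[1+f(\tau)\big]/w\,.
\end{aligned}
\ee
Since $\bar w-\tau=1+x/x_0$, the pole of $\rho$ cancels in their sum,
\be
\label{eq:hzeta}
H=\frac8w-\frac4{ww_1}
-\frac2{ww_1}\Big[\frac{3w_1-w-1}{\bar w+m_Z^2}+\frac1{\bar w+m_H^2}\Big]
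-\frac{4c_u\,x}{x_0\,w\,(\tau+m_Z^2)(\bar w+m_Z^2)}\,,
\ee
which reduces to $\cB_{LL}$ for $\zeta\to0$. Writing
$H=\sum_ir_i/(1+x/M_i^2)$ and choosing $\mu=1$, Eq.~(\ref{eq:An}) yields
\be
A_0=\sum_ir_i\,,\qquad A_1=\sum_ir_i\ln M_i^2\,,\qquad
A_2=\sum_ir_i\Big(\ln^2M_i^2+\frac{\pi^2}3\Big)\,.
\ee
For $\zeta=0$, $1/4$ and $1/2$ we find $\chi=-0.30$, $+0.83$ and $+2.80$. In this
configuration the eikonal approximation has the wrong sign already at
$\zeta=1/4$. Omitting gluon-induced emission would lower the value at
$\zeta=1/2$ from $2.8$ to $1.3$.


\section{\label{sec:conc} Summary and Conclusions}

We have derived the non-factorizable NNLO-QCD correction to $\wpp jj$ and
$\wmm jj$ production via WBF, including leptonic decays and non-resonant graphs,
up to terms of order $m^2/\hat s$. The two-loop amplitude reduces to a
two-dimensional integral over the electroweak Born amplitudes with two and with
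one lepton pair. It can therefore be added to existing NLO programs without
loop libraries or real-emission subtractions.

After integration over the jet transverse momenta, the correction starts only
at second order in the momentum fractions of the leptons. At the threshold
points that we have examined it reaches almost 1\%. This is below the NLO scale
uncertainty, but it depends strongly on the polarization and on the momentum
fraction, and it cannot be inferred from Higgs production.

We have not integrated the result with parton distributions and selection cuts,
so the quoted values are not corrections to fiducial cross sections. The
expansion does not apply when the four-lepton mass or the jet transverse
momenta are comparable to $\sqrt{\hat s}$. A complete NNLO prediction also
requires the factorizable corrections, which are not addressed here.


\end{document}
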